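\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{secnumber}[theorem]{}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
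\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Frobenius structures via Birkhoff factorization]{Frobenius structures on $\theta$-connections and Airy connections via Birkhoff factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Yi constructed Frobenius structures on the $\theta$-connections and the Airy connections of a simple group, using the geometric Langlands correspondence and arithmetic $\mathcal{D}$-modules. We prove their theorem directly, by a successive approximation, the Artin--Hasse exponential and Birkhoff factorization. We also determine all the Frobenius structures and their fields of definition, and we show that in the Airy case the prime $p=h+1$ has to be excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two families of rigid connections}

\begin{secnumber}
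Let $p$ be a prime, $K=\mathbb{Q}_p(\zeta_p)$, $\OO$ its ring of integers and $\pi\in\OO$ a root of $\pi^{p-1}=-p$. We normalize $\ord p=1$ and $|p|=p^{-1}$. Let $G$ be a split almost simple group over $\OO$, with a split maximal torus $H$ and opposite Borel subgroups $B^{\pm}\supset H$. We write $\beta$ for the highest root and $h$ for the Coxeter number.

Fix $m\ge2$ and a dominant cocharacter $\mu$ of the adjoint torus such that $\langle\beta,\mu\rangle=m-1$. It grades the Lie algebra of $G$:
\[
\fg=\bigoplus_{|l|\le m-1}\fg(l),\qquad \fg_j=\bigoplus_{l\equiv j \bmod m}\fg(l).
\]
The $\bZ/m\bZ$-gradings obtained in this way are the inner gradings with Kac coordinate $s_0=1$. The centralizer $G_0$ of $\mu$ has Lie algebra $\fg_0=\fg(0)$ and acts on $\fg_1=\fg(1)\oplus\fg(1-m)$. A vector $X=X_1+X_{1-m}\in\fg_1$ is \emph{stable} if, over $\overline K$, its orbit is closed and its stabilizer $S\subset G_0$ is finite. When $m=h$, we take for $\mu$ the half sum of the positive coroots.
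\end{secnumber}

\begin{secnumber}\textbf{$\theta$-connections and Airy connections.}
A stable vector and a scalar $\lambda$ give a connection on $\mathbb{G}_m$ and, if $m=h$, one on $\mathbb{A}^1$:
\[
d+(X_1+\lambda^mX_{1-m}x)\frac{dx}{x},\qquad d+(X_1+\lambda^hX_{1-h}x)\,dx.
\]
The first is the \emph{$\theta$-connection} of Yun and Chen \cite{Chen17}; for $m=h$ it is the Bessel connection of Frenkel--Gross \cite{FG09}. The second is the \emph{Airy connection} \cite{KS,JKY}.
\end{secnumber}

\subsection{Frobenius structures}

\begin{secnumber}\textbf{Main results.}
Frobenius structures on the classical Bessel equations go back to Dwork \cite{Dw74} and Sperber \cite{Sp77}. Xu--Zhu \cite{XZ22} treated the Bessel connection of a reductive group, and Xu--Yi \cite[Theorem 1.2.3]{XY} the two families above. These last two proofs realize the connection as a Hecke eigenvalue and compare it with the eigenvalue of an arithmetic $\mathcal{D}$-module. Our purpose is to prove the theorem of Xu--Yi by working with the differential equation itself.

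For a complete extension $L$ of $K$, let $\cA_L^{\dagger}\subset L[[x]]$ be the ring of series that converge on some disc of radius $>1$.
\end{secnumber}

\begin{theorem}[\S~\ref{ss:proof}]\label{t:main}
Let $\lambda=-\pi$, and let $X\in\fg_1(\OO)$ be stable with regular semisimple reduction. Suppose that $p\nmid m$ \textup{(}resp.\ that $m=h$ and $p\nmid h(h+1)$\textup{)}. Then there are a finite unramified extension $L/K$ and $\varphi\in G(\cA_L^{\dagger})$ such that
\begin{align}
x\frac{d\varphi}{dx}\varphi^{-1}+\Ad_{\varphi}(X_1+\lambda^mX_{1-m}x)&=p(X_1+\lambda^mX_{1-m}x^p),\label{eq:theta}\\
\textup{resp.}\quad \frac{d\varphi}{dx}\varphi^{-1}+\Ad_{\varphi}(X_1+\lambda^hX_{1-h}x)&=px^{p-1}(X_1+\lambda^hX_{1-h}x^p).\label{eq:Airy}
\end{align}
\end{theorem}

The next result says in what sense $\varphi$ is natural, and how far the statement can be improved.

\begin{theorem}[\S~\ref{s:complements}]\label{t:complement}
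Let $\lambda$ and $X$ be as above. In \textup{(i)} and \textup{(ii)}, keep the assumption on $p$.

\textup{(i)} If $p$ is not a torsion prime of $G$, then $\varphi$ is unique up to right multiplication by the finite group $S$.

\textup{(ii)} If $m=h$, there is a solution over $K(\sqrt p)$, and over $K$ when $\mu$ is a cocharacter of $G$. In general there need not be a solution over $K$, even if $G$ is adjoint.

\textup{(iii)} If $m=h$ and $p=h+1$, then \eqref{eq:Airy} has no solution in $G(\cA^{\dagger}_{\Cp})$.
\end{theorem}

\begin{rem}
Let us compare with \cite[Theorem 1.2.3]{XY}.

(i) The condition on the reduction of $X$ is implicit there; see \cite[\S~4.2 and 5.2.1]{XY} and Remark~\ref{r:eigenvalues}. The hypothesis made there on the Langlands dual group is not needed.

(ii) That statement requires two corrections. In the Airy case it assumes $p>h$, which must be read as $p>h+1$ by Theorem~\ref{t:complement}(iii). It is also written with $L=K$, although the group is taken over $\overline K$ in \cite[\S~4]{XY}; by Theorem~\ref{t:complement}(ii), an extension of scalars must be allowed. Proposition~\ref{p:field} says exactly when $L=K$ is possible.

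(iii) The method of \cite{XY} also identifies the resulting $F$-isocrystal with a Hecke eigenvalue, which we do not discuss. By Theorem~\ref{t:complement}(i), its Frobenius structure is ours up to an automorphism of the connection.
\end{rem}

\begin{secnumber}\textbf{Outline of the proof.}
A connection with regular semisimple leading term is easy to diagonalize on a circle where this term has norm $>1$. For our connections such circles lie far outside the unit disc. Frobenius pullback moves a circle towards the unit circle, and we exploit this in three steps.

(i) By successive approximation, we construct an auxiliary connection $M$ on a large disc which is diagonal on the boundary, with a prescribed polar part (Proposition~\ref{p:existence}).

(ii) We choose the polar part by means of Dwork's splitting function. Then $F^{2*}M$ and $F^{3*}M$ live on discs of radius $>1$, and on the boundary they can be given the polar part of the connection $A$ under study (Lemma~\ref{l:Dwork}).

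(iii) By Birkhoff factorization, a connection on a disc with this polar part and the right behaviour at $0$ is isomorphic to $A$ (Proposition~\ref{p:rigidity}).

Hence $A\simeq F^{3*}M=F^*(F^{2*}M)\simeq F^*A$.
\end{secnumber}

\begin{rem}
(i) Deducing Frobenius structures from rigidity is an idea of Crew \cite{Cr17}; see also Esnault--Groechenig \cite{EG20}. Crew treats regular singularities and assumes overconvergence. Steps (i) and (ii) let us do without that assumption. The connection $M$ is a Frobenius antecedent in the spirit of Christol--Dwork \cite{CD94}, and its construction is a variant of the usual formal diagonalization \cite{BV83}.

(ii) Step (iii) is a form of physical rigidity. For algebraic connections this property is due to Yi, Chen--Yi and Hohl--Jakob \cite{Yi22,CY24,HJ24}, who use Hecke eigensheaves or Stokes data. The passage to $p$-adic connections by gluing and GAGA appears in \cite[Theorem 6.1.2]{XY}. We prove what we need directly, by an argument modelled on the determination of relevant orbits in \cite{HNY,Yun16,JKY}.
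\end{rem}

\subsection{Organisation of the paper}
Section~\ref{s:review} collects facts on stable vectors and loop groups. Steps (i) and (iii) are carried out in \S~\ref{s:frames}. Step (ii) and the proof of Theorem~\ref{t:main} are in \S~\ref{s:Frobenius}. Section~\ref{s:complements} proves Theorem~\ref{t:complement} and is not used elsewhere.

\section{Review of stable vectors and loop groups}\label{s:review}

From now on $p\nmid m$, $X$ is as in Theorem~\ref{t:main}, and $G$ is simply connected with centre $Z$. The last assumption is harmless: $Z$ has order prime to $p$ by \ref{sss:torus}, so $G$ and $G/Z'$ have the same Lie algebra over $\OO$ for every $Z'\subset Z$, and a solution for $G$ maps to a solution for $G/Z'$.

\subsection{The torus of a stable vector}

\begin{secnumber}\label{sss:torus}
Fix a primitive $m$-th root of unity $\zeta$ and let $\theta=\Ad_{\mu(\zeta)}$. The group $G^{\theta}$ is connected \cite[\S~8]{St68}, hence equal to $G_0$.

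Let $T$ be the centralizer of $X$ in $G_K$, $\Lambda$ its cocharacter lattice and $W$ its Weyl group. Let $\fh^{\mathrm{reg}}$ be the open subscheme of $\fh=\operatorname{Lie}H$ where no root vanishes. The conjugation map $G\times\fh^{\mathrm{reg}}\to\fg$ is smooth. By Hensel's lemma, $X$ is therefore conjugate to a point of $\fh^{\mathrm{reg}}$ over the maximal unramified extension $\OO^{\ur}$. In particular $T=cHc^{-1}$ with $c\in G(\OO^{\ur})$, so $T$ extends to a maximal torus over $\OO$. With $\ft=\operatorname{Lie}T$ and $\ft_j=\ft\cap\fg_j$, we get
\begin{equation}\label{eq:split}
\fg_j=[\fg_{j-1},X]\oplus\ft_j\qquad\text{over }\OO.
\end{equation}

Since $S$ is finite, $\ft_0=0$, so $1+\theta+\dots+\theta^{m-1}=0$ on $\Lambda$. Thus $m$ kills $S=T^{\theta}$ and its subgroup $Z$. It follows that $\nu=m\mu$ is a cocharacter of $H$.
\end{secnumber}

Let $\sigma\in\Gal(K^{\ur}/K)$ be the arithmetic Frobenius. It acts on $\Lambda$ through the class $w\in W$ of $\sigma(c)c^{-1}$. As $\sigma(\zeta)=\zeta^p$, we have $w\theta w^{-1}=\theta^p$ on $\Lambda$.

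\begin{lemma}\label{l:n}
Let $\cN$ be the set of lifts $n\in N_G(T)(\overline K)$ of $w$ such that $n\nu(z)n^{-1}=\nu(z)^p$ whenever $z^{m^2}=1$. Then $\cN$ is a Galois-stable coset $nS$ contained in $G(\OO^{\ur})$.
\end{lemma}

\begin{proof}
Galois stability is clear, since the Galois group acts on $\Lambda$ by powers of $w$. Choose $z$ with $z^m=\zeta$. It is a primitive $m^2$-th root of unity, and $\vartheta=\nu(z)$ induces $\theta$. For $n_1=\sigma(c)c^{-1}$ we have $n_1\vartheta n_1^{-1}=t_1\vartheta^p$ with $t_1\in T(\OO^{\ur})$. If $t\in T$, then $tn_1\in\cN$ exactly when $\theta^p(t)t^{-1}=t_1$. The map $t\mapsto\theta^p(t)t^{-1}$ is an \'etale isogeny of $T$ with kernel $S$, and the lemma follows.
\end{proof}

\subsection{Loops and Birkhoff factorization}

\begin{secnumber}
Let $\partial=x\frac{d}{dx}$. By a \emph{connection} we mean a $\fg$-valued function $M$, standing for the equation $\partial y=My$. Gauge transformations and Frobenius pullback are
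\[
g\cdot M=\Ad_gM+(\partial g)g^{-1},\qquad F^*M=pM(x^p),
\]
so that $F^*(g\cdot M)=g(x^p)\cdot F^*M$. Set
\begin{alignat*}{3}
A&=\lambda(X_1+xX_{1-m}),&\qquad N&=1&\qquad&\text{in the $\theta$-case},\\
A&=\lambda x(X_1+xX_{1-h}),& N&=h+1&&\text{in the Airy case}.
\end{alignat*}
After applying the $K$-automorphism $\Ad_{\mu(\lambda)}$ of $G$, equation \eqref{eq:theta} (resp.\ \eqref{eq:Airy}) becomes
\begin{equation}\label{eq:goal}
\varphi\cdot A=F^*A.
\end{equation}
We assume $p\nmid N$, except in \S~\ref{ss:bad}.
\end{secnumber}

\begin{secnumber}
Let $u^m=x$. For functions $g$ and $M$ of $x$ with values in $G$ and $\fg$, put
\[
\widetilde g=\mu(u)\,g\,\mu(u)^{-1},\qquad \widetilde M=\mu(u)\cdot M=\Ad_{\mu(u)}M+\mu/m .
\]
Then $\widetilde{g\cdot M}=\widetilde g\cdot\widetilde M$ and $\widetilde A=\lambda Xu^N+\mu/m$. The functions of $u$ obtained in this way are the \emph{equivariant} ones, those with $f(\zeta u)=\theta(f(u))$. We give $\fg(l)x^i$ the \emph{degree} $l+mi$, which is the exponent of $u$ in its image under $\Ad_{\mu(u)}$.

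For $r\in p^{\mathbb{Q}}$, consider the discs $D_r=\{|x|\le r^m\}$ and $D_r'=\{|x|\ge r^m\}\cup\{\infty\}$, and the circle $\Gamma_r=D_r\cap D'_r$, on which $|u|=r$. Functions on them are rigid analytic, with coefficients in $\Cp$ unless we say otherwise.
\end{secnumber}

\begin{lemma}[Birkhoff factorization]\label{l:Birkhoff}
Every $g:\Gamma_r\to G$ can be written as $g=f\,x^{\kappa}n_0\,\psi$, where $\kappa$ is a cocharacter of $H$, $n_0\in N_G(H)(\Cp)$, and $f:D'_r\to G$, $\psi:D_r\to G$ satisfy $f(\infty)\in B^-$, $\psi(0)\in B^+$.
\end{lemma}

\begin{proof}
For $g\in G(\Cp[x,x^{-1}])$ this is the Birkhoff decomposition of the loop group \cite{PK83}. In general, $g$ glues the trivial bundles on $D_r$ and $D'_r$ into a $G$-bundle on $\mathbb{P}^1$. This bundle is algebraic by rigid GAGA \cite{Kop74}, applied to its associated vector bundles, and it reduces to $H$ by Grothendieck's theorem \cite{Gro57}. So $g=f_1x^{\kappa_1}\psi_1$ with $f_1$ defined on $D_r'$ and $\psi_1$ on $D_r$. Now apply the first case to $f_1(\infty)x^{\kappa_1}\psi_1(0)$.
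\end{proof}

\section{Framed connections on a disc}\label{s:frames}

\subsection{Frames and their types}

\begin{definition}
(i) A connection $M$ on $D_r$ is \emph{admissible} if $M(0)\in\bigoplus_{l\ge1}\fg(l)$ in the $\theta$-case, and if $M(0)=0$ in the Airy case.

(ii) A \emph{type} is a series $\xi=\sum_{j\ge1}\xi_ju^j$ with $\xi_j\in\ft_j$ which converges for $|u|\le r$. A \emph{frame of type $\xi$} for $M$ is a map $g:\Gamma_r\to G$ such that
\[
\widetilde{g\cdot M}=\partial\xi+Y,
\]
where $Y$ is $\ft$-valued and involves only negative powers of $u$.
\end{definition}

In the $\theta$-case, $M$ is admissible if and only if all its terms have degree $\ge1$. In both cases, admissibility is preserved by $F^*$ and by gauge transformations $\psi:D_r\to G$ with $\psi(0)\in G_0B^+$. In the Airy case it is preserved by every $\psi:D_r\to G$. The type attached to $A$ is
\[
\xi_X=\frac{m}{N}\lambda Xu^N,\qquad \partial\xi_X=\lambda Xu^N.
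\]

Fix $n\in\cN$ and let $v^m=u$. By the definition of $\cN$, the loop
\[
k=\nu(v)^{-1}\,n^{-1}\,\nu(v)^p
\]
depends only on $v^{m^2}=x$, so it lies in $G(K^{\ur}[x,x^{-1}])$.

\begin{lemma}\label{l:operations}
Let $g$ be a frame of type $\xi$ for a connection $M$ on $D_r$.

\textup{(i)} If $\xi'$ is a type and the $T$-valued series $\widetilde E=\exp(\xi'-\xi)$ converges for $|u|\le r$, then $Eg$ is a frame of type $\xi'$ for $M$.

\textup{(ii)} The map $k\,g(x^p)$ is a frame of type $w^{-1}\xi(u^p)$ for $F^*M$ on $D_{r^{1/p}}$.
\end{lemma}

\begin{proof}
(i) The series $\widetilde E$ is equivariant, and it acts on $\ft$-valued connections by adding $\partial(\xi'-\xi)$.

(ii) For $C=g\cdot M$ we have $\widetilde{k\cdot F^*C}=n^{-1}\nu(v^p)\cdot F^*C=p\,w^{-1}\widetilde C(u^p)$.
\end{proof}

\subsection{Connections of prescribed type}

We use the Gauss norm $\|\sum a_ju^j\|=\max|a_j|r^j$, computed in a closed embedding $G\subset\GL_d$ over $\OO$.

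\begin{prop}\label{p:existence}
Suppose that $R=|\lambda|r^N>1$. Let $\xi$ be a type defined over $K$ with $\|\partial\xi-\lambda Xu^N\|<R$. Then there is an admissible connection on $D_r$ with a frame of type $\xi$, both defined over $K$.
\end{prop}

\begin{proof}
Consider the Banach space of equivariant $\fg$-valued functions on $|u|=r$ with coefficients in $K$. Let $\fa$ be the closed subspace of all $\Ad_{\mu(u)}M$ with $M$ admissible, and $\ft^-$ that of $\ft$-valued series in negative powers of $u$.

\emph{Step 1: the linear problem.} Every $\varepsilon$ in this space can be written as
\begin{equation}\label{eq:linear}
\varepsilon=[q,\lambda Xu^N]+y+a',\qquad y\in\ft^-,\quad a'\in\fa,\quad R\|q\|,\ \|y\|,\ \|a'\|\le\|\varepsilon\|,
\end{equation}
with $q$ equivariant. We check this on each $\fg_ju^j$. For $j\le0$ it follows from \eqref{eq:split} and $\ft_0=0$. In the $\theta$-case, $\fg_ju^j\subset\fa$ for all $j\ge1$.

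In the Airy case it remains to treat $\fg(j)u^j$ for $1\le j\le h-1$. Since $[\fg(j-1),X_{1-h}]u^j\subset\fa$, it suffices to show that $[\fg(j-1),X_1]=\fg(j)$ over $\OO$, or equivalently over $\overline{\mathbb{F}}_p$. Let $\phi$ be a linear form on $\fg\otimes\overline{\mathbb{F}}_p$ that kills $[\fg(j-1),X_1]$ and every $\fg(l)$ with $l\ne j$. It kills $[\fg,X]$, because $[\fg,X_{1-h}]\subset\bigoplus_{l\le0}\fg(l)$. So $\phi$ is fixed by the maximal torus $T$, and therefore has a closed $G$-orbit. But $\nu$ contracts $\phi$ to $0$. Hence $\phi=0$.

\emph{Step 2: iteration.} Put $\delta=R^{-1}\max(1,\|\partial\xi-\lambda Xu^N\|)<1$. Suppose we have an equivariant $G$-valued $Q$ with $\|Q-1\|\le R^{-1}$, and $Y\in\ft^-$ with $\|Y\|\le1$, such that
\[
C:=Q\cdot(\partial\xi+Y)=\mu/m+a+\varepsilon,\qquad a\in\fa,\quad\|\varepsilon\|\le1.
\]
We can start from $Q=1$, $Y=0$, $a=\partial\xi$ and $\varepsilon=-\mu/m$. Note that $\|C-\lambda Xu^N\|\le\delta R$.

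Decompose $\varepsilon$ as in \eqref{eq:linear} and write $q=\sum q_{\alpha}e_{\alpha}+\sum q_i\check\alpha_i$ in a Chevalley basis for $H$. With $x_\alpha$ the root subgroups, the function $Q'=\prod x_{\alpha}(-q_{\alpha})\prod\check\alpha_i(1-q_i)$ is equivariant, and $\|Q'-1+q\|\le\|q\|^2$. Replacing $(Q,Y)$ by $(Q'Q,Y-y)$ changes $C$ into
\[
Q'\cdot(C-\Ad_Qy)=C-[q,\lambda Xu^N]-y+\varepsilon'=\mu/m+(a+a')+\varepsilon'.
\]
The new error comes from $[q,C-\lambda Xu^N]$, the terms of order $\ge2$ in $q$, the derivative of $Q'$, and $(\Ad_{Q'Q}-1)y$. Hence
\[
\|\varepsilon'\|\le\max\bigl(\delta R\|q\|,\ R\|q\|^2,\ \|q\|,\ R^{-1}\|y\|\bigr)\le\delta\|\varepsilon\|.
\]
The process converges to a solution of $Q\cdot(\partial\xi+Y)=\mu/m+a$ with $a\in\fa$. Define the connection by $\widetilde M=\mu/m+a$ and the frame by $\widetilde g=Q^{-1}$.
\end{proof}

\subsection{Rigidity}

Let $U^-$ be the unipotent subgroup with Lie algebra $\bigoplus_{l<0}\fg(l)$.

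\begin{prop}\label{p:rigidity}
Let $M$ be an admissible connection on $D_r$ with a frame $g$ of type $\xi_X$. There is a unique factorization $g=f\psi$, with $f:D'_r\to G$ and $\psi:D_r\to G$, such that $f(\infty)\in U^-$ and $\psi\cdot M=A$.
\end{prop}

\begin{proof}
Two such factorizations differ by a map $\mathbb{P}^1\to G$, that is, by a constant. It lies in $U^-$, and in $T$ because it fixes $A$. So it is trivial.

For existence, write $g=fx^{\kappa}n_0\psi$ as in Lemma~\ref{l:Birkhoff}, and let $w_0$ be the class of $n_0$ in the Weyl group of $H$. The connection $M'=\psi\cdot M$ is admissible. Put
\begin{equation}\label{eq:inside}
C=f^{-1}g\cdot M=\Ad_{x^{\kappa}n_0}M'+\kappa.
\end{equation}
All terms of $x^{-1}\fg[[x^{-1}]]$ have negative degree. Hence $\widetilde f$ is holomorphic at $u=\infty$, and $\widetilde f(\infty)$ is the $G_0$-component of $f(\infty)\in U^-G_0$. Since $g$ is a frame,
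\begin{equation}\label{eq:outside}
\Ad_{\mu(u)}C=\lambda u^N\Ad_{\widetilde f(u)}^{-1}X+O(1)\qquad(u\to\infty).
\end{equation}
So $C$ has degree $\le N$, and its part of degree $N$ is given by the stable vector $X'=\Ad_{\widetilde f(\infty)}^{-1}X$. By \eqref{eq:inside}, if $e_{\alpha}x^i$ occurs in $C$, then $e_{w_0^{-1}\alpha}\,x^{i-\langle\alpha,\kappa\rangle}$ occurs in $M'$. We apply this to the roots that occur in $X'$.

\emph{The $\theta$-case.} For such a root $\alpha$, the corresponding term of $M'$ has degree $1+\langle\alpha,\kappa'\rangle$, where $\kappa'=w_0\mu-\mu-m\kappa$. Admissibility gives $\langle\alpha,\kappa'\rangle\ge0$. Then $\lim_{z\to0}\Ad_{\kappa'(z)}X'$ exists and is fixed by $\kappa'$, so stability forces $\kappa'=0$. This means that the element $y\mapsto w_0y-\kappa$ of the affine Weyl group fixes $\mu/m$. It is thus a product of reflections in walls through $\mu/m$ \cite[V, \S~3.3]{Bou}. These walls pass through $0$, since $|\langle\alpha,\mu/m\rangle|<1$ for all roots. Hence $\kappa=0$ and $n_0\in G_0$.

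Moving constants of $G_0$ into $\psi$, we may now assume that $g=f\psi$ with $f(\infty)\in U^-$. Then $X'=X$, and $C=M'$ has degree both $\le1$ and $\ge1$. Therefore $M'=A$.

\emph{The Airy case.} By stability, $-\beta$ and all the simple roots $\alpha_i$ occur in $X'$. So $e_{\alpha_i}x$ and $e_{-\beta}x^2$ occur in $C$. As $M'(0)=0$, we get $\langle\alpha_i,\kappa\rangle\le0$ and $\langle\beta,\kappa\rangle\ge-1$. Thus $-\kappa$ is a point of the coroot lattice in the closed fundamental alcove, and $\kappa=0$.

Moving constants into $\psi$, we may again assume that $g=f\psi$ with $f(\infty)\in U^-$. Then $X'=X$, and $C=M'$ is divisible by $x$ and has degree $\le h+1$. So
\[
M'=\lambda x(X_1+X_-+xX_{1-h})\qquad\text{with }X_-\in\operatorname{Lie}B^-.
\]
Let $I$ be a homogeneous invariant polynomial on $\fg$ of degree $d$, with $1\le d\le h$. By \eqref{eq:outside},
\[
I(X_1+X_-+u^hX_{1-h})=I(X)u^d+O(u^{d-1-h}).
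\]
The left side is a polynomial in $u$, so the error term vanishes. Setting $u=0$ gives $I(X_1+X_-)=0$. These polynomials generate the invariants, so $X_1+X_-$ is nilpotent. By Kostant's theorem \cite[\S~1]{Kos78}, the nilpotent elements of $X_1+\operatorname{Lie}B^-$ form one $U^-$-orbit. As $U^-$ fixes $X_{1-h}$, there is $c\in U^-$ with $c\cdot M'=A$. Replace $(f,\psi)$ by $(fc^{-1},c\psi)$.
\end{proof}

\section{Construction of the Frobenius structure}\label{s:Frobenius}

\subsection{A Frobenius-invariant type, d'apr\`es Dwork}

The numbers $\gamma$ and $\gamma_j$ below are those of Dwork's splitting function \cite{Dw62}; see also \cite{AS89}.

\begin{secnumber}
The series $\pi^{-1}\sum_{i\ge0}(\pi z)^{p^i}/p^i$ reduces to $z-z^p$ modulo $\pi$. By Hensel's lemma there is $\gamma\in\OO$ with $\gamma\equiv\pi \bmod\pi^2$ and $\sum_{i\ge0}\gamma^{p^i}/p^i=0$. For $j\ge0$, put
\[
\gamma_j=\sum_{i\le j}\frac{\gamma^{p^i}}{p^i}=-\sum_{i>j}\frac{\gamma^{p^i}}{p^i}.
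\]
The first term of the last sum dominates, so
\begin{equation}\label{eq:gamma}
\ord\gamma_j=\frac{p^{j+1}}{p-1}-(j+1)\ \ge\ \frac1{p-1}+p^j-1.
\end{equation}

The $\zeta$-eigenspace of $\theta$ in $\Lambda\otimes\bZ_p^{\ur}$ is a direct summand, stable under the Galois action $w\otimes\sigma$. By unramified descent, its invariants are a $\bZ_p$-form of $\ft_1(\OO)$. Since $\OO=\bZ_p+\pi\OO$, this form contains an element $V\equiv-\frac mNX \bmod\pi$. We set
\[
V_j=w^{-j}V=(1\otimes\sigma^j)V\in\ft_{p^j}(\OO),\qquad \eta=\sum_{j\ge0}\gamma_jV_ju^{Np^j}.
\]
The coefficients of $u^N$ in $\eta$ and in $\xi_X$ agree modulo $\pi^2$. Finally, define radii $r_s>1$ by
\[
r_s^N=p^{b_s},\qquad b_s=\frac1{p^s}\Bigl(\frac1{p-1}+\frac12\Bigr)\qquad(s\ge0).
\]
\end{secnumber}

\begin{lemma}\label{l:Dwork}
\textup{(i)} The type $\eta$ satisfies the hypotheses of Proposition~\ref{p:existence} for $r=r_0$.

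\textup{(ii)} The series $\widetilde E=\exp\bigl(\eta(u)-w^{-1}\eta(u^p)\bigr)$ converges for $|u|\le r_1$.

\textup{(iii)} The series $\widetilde E'=\exp(\xi_X-\eta)$ converges for $|u|\le r_2$.
\end{lemma}

\begin{proof}
(i) We have $R=p^{1/2}$. By \eqref{eq:gamma}, $\eta$ converges for $|u|\le r_0$, and there the $j$-th term of $\partial\eta$ has order at least $p^j/2-1$. This is $\ge0$ for $j\ge1$. The term $j=0$ differs from $\lambda Xu^N$ by at most $|\pi|R$.

(ii) The exponent is $\sum_jV_jz^{p^j}/p^j$ with $z=\gamma u^N$, and $|z|<1$ because $b_1<\frac1{p-1}$. Let $\chi$ be a character of $T$ and write $\chi(V)=\sum_ip^i[a_i]$ with Teichm\"uller digits. Then $\chi(V_j)=\sum_ip^i[a_i]^{p^j}$, so
\[
\chi(\widetilde E)=\prod_{i\ge0}\operatorname{AH}([a_i]z)^{p^i},\qquad \operatorname{AH}(z)=\exp\sum_{j\ge0}\frac{z^{p^j}}{p^j}.
\]
The Artin--Hasse exponential $\operatorname{AH}$ has integral coefficients, so $\chi(\widetilde E)$ converges for $|z|<1$.

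(iii) We have $b_2<\frac1{p-1}$ and $b_2<\frac12$. On $|u|\le r_2$, the term $j=0$ of $\eta-\xi_X$ has order at least $\frac2{p-1}-b_2$. By \eqref{eq:gamma}, the term $j\ge1$ has order at least $\frac1{p-1}+p^j(1-b_2)-1$. All these numbers exceed $\frac1{p-1}$, so the exponential converges.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:proof}

\begin{secnumber}\label{sss:proof}
By Proposition~\ref{p:existence} and Lemma~\ref{l:Dwork}(i), there is an admissible connection $M$ on $D_{r_0}$ with a frame $g_0$ of type $\eta$, both defined over $K$. The connection $M_s=F^{s*}M$ is admissible on $D_{r_s}$. By Lemmas~\ref{l:operations} and \ref{l:Dwork}(ii), the recursion
\[
g_{s+1}=E\,k\,g_s(x^p)
\]
gives a frame $g_s$ of type $\eta$ for each $M_s$. For $s\ge2$, the map $E'g_s$ is then a frame of type $\xi_X$, by Lemma~\ref{l:Dwork}(iii). Proposition~\ref{p:rigidity} yields
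\[
E'g_s=f_s\psi_s,\qquad \psi_s\cdot M_s=A\qquad(s\ge2).
\]
Define
\[
\varphi_n=\psi_2(x^p)\,\psi_3(x)^{-1}.
\]
This map is analytic on $D_{r_3}$, a disc of radius $>1$, and
\[
\varphi_n\cdot A=\psi_2(x^p)\cdot F^*M_2=F^*(\psi_2\cdot M_2)=F^*A.
\]
This is \eqref{eq:goal}.

All the data other than $n$ are defined over $K$. By the uniqueness in Proposition~\ref{p:rigidity}, we have $\tau(\varphi_n)=\varphi_{\tau(n)}$ for $\tau\in\Gal(\overline K/K)$. Hence $\varphi_n$ has coefficients in the field of definition of $n$, which is unramified over $K$ by Lemma~\ref{l:n}.\hfill\qed
\end{secnumber}

\begin{rem}\label{r:eigenvalues}
Suppose that $p$ is not a torsion prime, as in \cite[4.1.1]{XY}. Then centralizers of semisimple elements of $\fg\otimes\overline{\mathbb{F}}_p$ are connected \cite[Theorem 3.14]{St75}, so a regular element of $\Lambda\otimes\overline{\mathbb{F}}_p$ has trivial stabilizer in $W$.

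In this case, the existence of $\varphi$ over a finite extension only requires that $X\in\fg_1(K)$ be stable and that all roots of $T$ take unit values on $X$, which is the property stated in \cite[Lemma 4.4.2]{XY}. Indeed, $X$ then lies in $\Lambda\otimes\OO_{\overline K}$. Inertia fixes its reduction, hence acts trivially on $\Lambda$, and $w$, $n$, $V$ are defined as before. Take a Chevalley model of $G$ adapted to $T$ over a finite extension. The lifts of $\theta|_T$ to the adjoint group are all $T$-conjugate, so we can choose the model so that $\theta$ is integral. Having order prime to $p$, $\theta$ centralizes a maximal torus of the model. This torus lies in $G_0$, so it contains the image of $\nu$. The proof now applies with this model, and with this torus in place of $H$.
\end{rem}

\section{Uniqueness, fields of definition and the prime $h+1$}\label{s:complements}

\subsection{Uniqueness}

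\begin{prop}\label{p:unique}
\textup{(i)} For $n\in\cN$ and $t\in Z$, we have $\varphi_{nt}=\varphi_nt$.

\textup{(ii)} Suppose that $p$ is not a torsion prime. Then $n\mapsto\varphi_n$ is a bijection from $\cN$ onto the set of solutions of \eqref{eq:goal} in $G(\cA^{\dagger}_{\Cp})$. For $t\in S$, we have
\begin{equation}\label{eq:conj}
\varphi_n^{-1}t\varphi_n=w^{-1}(t),\qquad\varphi_{nt}=\varphi_nt.
\end{equation}
\end{prop}

\begin{proof}
The group $S$ commutes with $\nu$, $E$ and $E'$, and $ktk^{-1}=w^{-1}(t)$ for $t\in S$. Replacing $n$ by $nt$ therefore multiplies $g_s$ and $\psi_s$ on the left by $t_s\in S$, where $t_0=1$ and $t_{s+1}=t^{-1}w^{-1}(t_s)$. So $\varphi_{nt}=t_2\varphi_nt_3^{-1}$. This proves (i), and shows that the first formula of \eqref{eq:conj} implies the second.

For (ii), let $a\in G(\cA^{\dagger}_{\Cp})$ satisfy $a\cdot A=A$, and take any $s\ge2$ such that $a$ is defined on $D_{r_s}$. We show that $a$ lies in $S$ and commutes with $f_s$. The function $a'=\widetilde f_s\widetilde a\widetilde f_s^{\,-1}$ is an automorphism of $C=\widetilde{f_s\cdot A}=\partial\xi_X+Y$ on the circle $|u|=r_s$.

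Let $\chi$ be a character of $T$. If $\partial y=\chi(C)y$ has a non-zero solution on this circle, then $|\chi(X)|<1$. Indeed, $y$ has no zeros, so $y=u^iy_+y_-$ with $y_+$ and $y_-$ units on the inner and outer discs. Comparing logarithmic derivatives shows that $y_+$ is a multiple of $\exp\chi(\xi_X)$. The latter series has radius of convergence $1$ if $|\chi(X)|=1$.

Applied to the roots, this shows that the horizontal sections of $C$ in the adjoint representation are the constants in $\ft$. So $a'$ normalizes $T$; let $w'\in W$ be its class. Applied to the characters $\chi-w'^{-1}\chi$, it shows that $w'$ fixes the reduction of $X$. Hence $w'=1$, by the theorem of Steinberg quoted in Remark~\ref{r:eigenvalues}. Thus $a'$ is $T$-valued, hence constant, and it lies in $S$ by equivariance.

Now $a=f_s^{-1}a'f_s$ extends to $\mathbb{P}^1$, so it is a constant, necessarily in $T$. Evaluating at $\infty$ gives $a'^{-1}a\in T\cap U^-$, so $a=a'$, as required. It follows that the solutions of \eqref{eq:goal} form the coset $\varphi_nS$. The first formula of \eqref{eq:conj} follows from
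\[
\varphi_n=f_2(x^p)^{-1}E'(x^p)\,k^{-1}\,(E'E)^{-1}f_3,
\]
in which every factor other than $k^{-1}$ commutes with $S$.
\end{proof}

Let $Z'\subset Z$. A map from a closed disc to $G/Z'$ lifts to $G$ over $\Cp$, by Kummer theory and because $Z'$ has order prime to $p$. So Proposition~\ref{p:unique} gives Theorem~\ref{t:complement}(i) for every $G/Z'$.

\subsection{Fields of definition}

The next proposition and the two examples after it prove Theorem~\ref{t:complement}(ii).

\begin{prop}\label{p:field}
Let $G'=G/Z'$ with $Z'\subset Z$, and let $L/K$ be finite.

\textup{(i)} If $\Gal(\overline K/L)$ fixes a point of $\cN/Z'$, then \eqref{eq:goal} has a solution in $G'(\cA_L^{\dagger})$. The converse holds if $p$ is not a torsion prime.

\textup{(ii)} If $m=h$, there is such a fixed point exactly when $\mu(p)$ lifts to $G'(L)$. This is so if $\mu$ is a cocharacter of $G'$ or if $\sqrt p\in L$.
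\end{prop}

\begin{proof}
(i) This follows from Proposition~\ref{p:unique}, since $n\mapsto\varphi_n$ is Galois equivariant (\ref{sss:proof}).

(ii) Here $S=Z$. The set $\cN$ is the same for both connections, so we may study it with the $\theta$-connection. Then $\Ad_{\varphi_n(0)}X_1=pX_1$, and $X_1$ is regular nilpotent. Hence $\varphi_n(0)$ lies in $B^+$, and its component in $H$ lifts $\mu(p)$. By Proposition~\ref{p:unique}(i), this defines a Galois-equivariant bijection from $\cN$ onto the set of lifts of $\mu(p)$. For the last assertion, note that $2\mu$ is a cocharacter of $H$.
\end{proof}

\begin{secnumber}\textbf{Two examples with no solution over $K$.}
(i) For the Bessel connection of $\SL_2$, the eigenvalues of $\varphi(0)$ are square roots of $p^{\pm1}$. They are not in $K$ if $p\equiv3\bmod4$, although $\varphi(0)$ is triangular.

(ii) Let $G$ be of type $G_2$, $m=3$, and $p\equiv2\bmod3$ with $p\ge5$. Then $G_0=\GL_2$ and $\fg(1)$ is the space of binary cubic forms. The stabilizer of a form is the automorphism group of its cubic algebra \cite{GGS02}. Take $X_1$ irreducible modulo $\pi$, and let $X_{-2}$ generate $\fg(-2)$ over $\OO$. Over $\OO^{\ur}$, $X$ is $G_0$-conjugate to a cyclic element of the long-root $\mathfrak{sl}_3$ with unit coefficients. So $X$ satisfies our hypotheses, and $S$ has order $3$.

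The cubic algebra of $X_1$ is the unramified cubic extension of $K$. Hence the $K$-points of the stabilizer of $X_1$ in $G_0$ form a group of order $3$, which is $S$. For $t\in S$ we get $t=\sigma(t)=w(t)^p$, so $w$ inverts $S$. By Proposition~\ref{p:unique}, conjugation by any solution $\varphi$ also inverts $S$.

On the other hand, $2\mu$ is the Jacobson--Morozov cocharacter of $X_1$, so the centralizer of $X_1$ lies in the parabolic subgroup $G_0B^+$. Thus $\varphi(0)\in G_0B^+$ has Levi component $\mu(p)c$, where $c\in G_0$ fixes $X_1$. If $\varphi$ were defined over $K$, then $c$ would lie in $S$ and centralize it, a contradiction.
\end{secnumber}

\subsection{The Airy connection for $p=h+1$}\label{ss:bad}

\begin{proof}[Proof of Theorem~\ref{t:complement}\textup{(iii)}]
Suppose that $\varphi$ exists. In the adjoint representation, let $\Phi$ be the solution of $\partial\Phi=A\Phi$ with $\Phi(0)=1$. It has a positive radius of convergence, and $\varphi(x)\Phi(x)=\Phi(x^p)\varphi(0)$. Hence it converges for $|x|<1$ (Dwork's trick).

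With $t=h\lambda u^p$, the equation $\partial y=\widetilde Ay$ reads $pt\,dy/dt=(\mu+tX)y$. For every integer $i$, the operator $pi-\ad\mu$ is invertible over $\OO$ on the root spaces of $H$. Removing the root components degree by degree, we find a gauge transformation in $G(\OO[[t]])$ that changes $\mu+tX$ into
\[
C=\mu+\sum_{i\ge1}C_it^{hi},\qquad C_i\in\fh(\OO).
\]
Only powers of $t^h$ occur, since the coefficient of $t^j$ stays in $\fg_j$ throughout.

Modulo $\pi$, the series $C$ is conjugate to $\mu+tX$. As $p>h$, the invariant polynomials on $\fg\otimes\overline{\mathbb{F}}_p$ have homogeneous generators of degree $\le h$ \cite[\S~7]{Jan04}. One of them, say $I$, does not vanish at $X$, and it has degree $h$ because $\theta X=\zeta X$. Then $t^h$ occurs in $I(\mu+tX)=I(C)$, so $C_1\not\equiv0\bmod\pi$. Choose a root $\alpha$ such that $\alpha(C_1)$ is a unit.

Let $z=u^{ph}$, so that $t^h=-ph^hz$. The series
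\[
\ell=\sum_{i\ge1}\frac{\alpha(C_i)}{phi}\,t^{hi}=\sum_{i\ge1}\ell_iz^i
\]
has integral coefficients, and $\ell_1$ is a unit. The transformed equation has the formal solutions $u^{\pm\langle\alpha,\mu\rangle}\exp(\pm\ell)\,e_{\pm\alpha}$. By the first paragraph, $\exp(\ell)$ and $\exp(-\ell)$ converge for $|z|<1$. So $\exp(\ell)$ is a unit on the open unit disc with constant term $1$, and it has integral coefficients. But its coefficient of $z^p$ lies in $\ell_1^p/p!+\OO$, a contradiction.
\end{proof}

\end{document}
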